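\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\rd}{{\mathbb R}^d}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\pp}{{\bar p}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dint}{\,\mathrm{d}}
\newcommand{\ls}{\lesssim}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\bitem}[1]{\item[{\upshape\bfseries (#1)}]}

\begin{document}
\title{Trudinger embeddings of Morrey spaces with critical smoothness for arbitrary measures}
\author{Claude}
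\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterise the measures for which the Besov-Morrey spaces $\cN^{d/u}_{u,p,q}(\rd)$ and the Triebel-Lizorkin-Morrey spaces $\cE^{d/u}_{u,p,q}(\rd)$, $0<p<u<\infty$, satisfy inequalities of Trudinger type. The Orlicz-Morrey embedding of Haroske, Moura and Skrzypczak holds exactly for the Frostman measures of order greater than $\beta=d-dp/u$. Exponential integrability on $\cE^{d/u}_{u,p,q}(\rd)$ is decided by one explicit function of the measure: a maximal function if $p\le1$, and a renormalised Wolff potential if $p>1$. The inequality of John-Nirenberg type is characterised in both scales. For non-uniform Bernoulli measures of dimension $\beta$ it holds on $\cN^{d/u}_{u,p,q}(\rd)$, $q>1$, if, and only if, $q<2$.
\end{abstract}

\section{Introduction}

The spaces $\cN^s_{u,p,q}(\rd)$ and $\cE^s_{u,p,q}(\rd)$ arise when the Lebesgue norm in the definition of Besov and Triebel-Lizorkin spaces is replaced by a Morrey norm. They are due to Kozono and Yamazaki \cite{KY} and to Tang and Xu \cite{TX}. For $p>1$ and $q=2$ the second scale consists of the Sobolev-Morrey spaces.

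Haroske, Moura and Skrzypczak \cite{HMS} examined both scales at two borderline values of $s$. At the lower one they characterised local integrability. At the upper one, $s=d/u$, they proved an inequality of Trudinger type \cite{Tru}, improving a result of Sawano and Wadade \cite{SW}. To state it, let either
\begin{equation}\label{spaces}
\begin{aligned}
\cA=\cN&:=\cN^{d/u}_{u,p,q}(\rd),&&1<q\le\infty,&&\kappa:=q',\quad\text{or}\\
\cA=\cE&:=\cE^{d/u}_{u,p,q}(\rd),&&0<q\le\infty,&&\kappa:=1.
\end{aligned}
\end{equation}
By \cite[Thm.~4.5, Cor.~4.6]{HMS}, if $\mu$ is the Lebesgue measure, there is $c>0$ such that
\begin{equation}\label{OM}
|Q|^{\frac pu-1}\int_Q (c|f|)^p\exp\big((c|f|)^\kappa\big)\dint\mu\le1
\end{equation}
for all dyadic cubes $Q$ and all $f$ in the unit ball of $\cA$.

We determine all measures $\mu$ for which \eqref{OM} holds, in the whole Morrey range $0<p<u<\infty$. We also treat two companion inequalities, for which the answers lie deeper. These are
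\begin{equation}\label{EXP}
\int\exp\big((c|f|)^\kappa\big)\dint\mu\le2
\end{equation}
for a compactly supported probability measure $\mu$, and the inequality of John-Nirenberg type
\begin{equation}\label{JN}
\int_P\exp\big((c|f-f_P|)^\kappa\big)\dint\mu\le2\mu(P),\qquad P\text{ dyadic},\ |P|\le1,
\end{equation}
where $f_P$ is the Lebesgue mean of $f$ over $P$. The critical dimension is always
\[
\beta:=d\Big(1-\frac pu\Big)\in(0,d).
\]

The closest earlier work concerns Riesz potentials. Adams and Xiao \cite{AX} studied restrictions of potentials of Morrey functions to measures with a ball growth condition. Following work of Mart\'inez and Spector on Sobolev spaces \cite{MS}, exponential estimates for such potentials with respect to Hausdorff content were obtained by Chen and Spector \cite{CS}, Chen \cite{Ch}, and Chen and Claros \cite{CC}. In terms of measures these estimates require a bound $\mu(B(x,r))\le Cr^{\beta+\ve}$. No growth or doubling condition is assumed below.

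In Section 3 we show that \eqref{OM} holds if, and only if, such a bound holds for $r\le1$ and some $\ve>0$, cf.\ Theorem \ref{thmOM}. That theorem covers every exponent in place of $\kappa$, and shows that no non-zero measure admits a larger one.

Section 4 contains the main result, Theorem \ref{thmE}. It says that \eqref{EXP} holds on $\cE$ if, and only if, a single function built from the densities $\mu(Q)/\ell(Q)^\beta$ is exponentially integrable. For $\cN$ we also give a necessary and sufficient condition for \eqref{EXP}, cf.\ Proposition \ref{propN}. It is less explicit, since it involves all Borel sets, and we do not have a pointwise criterion in that case.

In Section 5 we characterise \eqref{JN} for all the spaces \eqref{spaces} by conditions on cubes, cf.\ Theorem \ref{thmJN}. For Sobolev-Morrey spaces the condition is that a uniform entropy dimension of $\mu$ exceeds $\beta$. We then settle the case of Bernoulli measures, where a transition at $q=2$ appears in the critical dimension, cf.\ Corollary \ref{corB}. Section 2 provides the definitions and reduces the inequalities to positive dyadic sums.

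\section{Morrey smoothness spaces and their dyadic model}

Throughout, $0<p<u<\infty$, $s=d/u$ and $\pp=\max(p,1)$, so that $sp=d-\beta$. Primes denote conjugate exponents. Let $\cQ_j$ be the set of cubes $2^{-j}([0,1)^d+m)$, $m\in\mathbb Z^d$. We put $\cQ=\bigcup_{j\in\mathbb Z}\cQ_j$, $\cQ_+=\bigcup_{j\ge0}\cQ_j$ and $Q_0=[0,1)^d$, and $Q_j(x)$ is the cube of $\cQ_j$ containing $x$. The side length of $Q$ is $\ell(Q)$, its concentric dilates are $bQ$, and
\[
w(Q):=\ell(Q)^\beta=|Q|^{1-\frac pu}.
\]
The sign $\subset$ allows equality. We write $A\ls B$ if $A\le CB$ with an inessential constant, and $A\sim B$ if $A\ls B\ls A$.

Measures are positive Radon measures. If $0<\mu(F)<\infty$, then $\mu_F:=\mu(F)^{-1}\mu|_F$. For a probability measure $\nu$, the space $\exp L^\kappa(\nu)$ carries the norm $\inf\{t>0:\int\exp((|f|/t)^\kappa)\dint\nu\le2\}$.

\begin{definition}
The Morrey space $\cM_{u,p}(\rd)$ is given by the quasi-norm
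\[
\|f\mid\cM_{u,p}\|=\sup_{Q\in\cQ}\Big(\frac1{w(Q)}\int_Q|f|^p\dint x\Big)^{1/p}.
\]
Let $\{\varphi_j\}_{j\ge0}$ be a smooth dyadic resolution of unity. The spaces $\cN$ and $\cE$ consist of the tempered distributions for which, respectively,
\[
\Big(\sum_{j\ge0}2^{jsq}\|\varphi_j(D)f\mid\cM_{u,p}\|^q\Big)^{1/q},\qquad
\Big\|\Big(\sum_{j\ge0}2^{jsq}|\varphi_j(D)f|^q\Big)^{1/q}\Bigm|\cM_{u,p}\Big\|
\]
is finite, with suprema if $q=\infty$.
\end{definition}

It is immediate that
\begin{equation}\label{EinN}
\cE\hra\cN^{d/u}_{u,p,\infty}(\rd).
\end{equation}

\begin{remark}
The value $f(x)$ always means the limit of the means of $f$ at a Lebesgue point $x$. An embedding of $\cA$ into a space over $\mu$, and each of \eqref{OM}--\eqref{JN}, includes the assertion that for every $f\in\cA$, $\mu$-almost every point is a Lebesgue point. Injectivity is not required. Our proofs of necessity use only $f\in C_c^\infty(\rd)$.
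\end{remark}

\subsubsection*{Atoms and sequence spaces}

For a non-negative sequence $\lambda=\{\lambda_Q\}_{Q\in\cQ_+}$ and $r\in\{p,\pp\}$ we put
\begin{align*}
\|\lambda\|_{j,r}&=\sup_{P\in\cQ}\Big(\frac1{w(P)}\sum_{Q\in\cQ_j,\,Q\subset P}\lambda_Q^r\,w(Q)\Big)^{1/r},
\qquad \|\lambda\mid n_r\|=\Big(\sum_{j\ge0}\|\lambda\|_{j,r}^q\Big)^{1/q},\\
\|\lambda\mid c_r\|&=\sup_{P\in\cQ}\Big(\frac1{w(P)}\sum_{Q\subset P}\lambda_Q^r\,w(Q)\Big)^{1/r},\\
\|\lambda\mid e\|&=\Big\|\Big(\sum_Q\big(\ell(Q)^{-s}\lambda_Q\chi_Q\big)^q\Big)^{1/q}\Bigm|\cM_{u,p}\Big\|.
\end{align*}
For complex sequences one takes moduli. We set $a=n_p$ and $m_r=n_r$ if $\cA=\cN$, and $a=e$ and $m_r=c_r$ if $\cA=\cE$. Note that $\lambda_Q\le\|\lambda\|_{j,r}\le\|\lambda\mid m_r\|$ for $Q\in\cQ_j$. Hence $\|\lambda\mid m_\pp\|\le\|\lambda\mid m_p\|$.

Fix sufficiently large integers $K,L$, depending on $d,u,p,q$. A \emph{$b$-atom} for $Q\in\cQ_j$ is a $C^K$-function $a_Q$ supported in $bQ$, with $|D^\gamma a_Q|\le2^{j|\gamma|}$ for $|\gamma|\le K$, whose moments up to order $L$ vanish if $j\ge1$. We use the following result from \cite[Thm.~4.12]{ST} and \cite[Thms.~2.30, 2.36]{Ro}. For the form of the quasi-norm in $n_p$ see \cite[Rem.~2.7]{HMS}.

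\begin{proposition}\label{atoms}
Every $f\in\cA$ is a sum $\sum_{Q\in\cQ_+}z_Qa_Q$ in $\mathcal S'(\rd)$, with $3$-atoms $a_Q$ and $\|z\mid a\|\ls\|f\mid\cA\|$. Conversely, $\|\sum_Qz_Qa_Q\mid\cA\|\le C_b\|z\mid a\|$ for every family of $b$-atoms.
\end{proposition}

We associate with $\lambda$ the functions
\[
\lambda_j=\sum_{Q\in\cQ_j}\lambda_Q\chi_Q,\qquad G_i\lambda=\sum_{j\ge i}\lambda_j,\qquad G\lambda=G_0\lambda,
\]
and the sequences given, for $P\in\cQ_j$, by
\[
(N\lambda)_P=\sum_{Q\in\cQ_j,\,Q\subset3P}\lambda_Q,\qquad
(T_k\lambda)_P=2^{-kd}\sum_{Q\in\cQ_{j+k},\,Q\subset P}\lambda_Q .
\]
The operator $N$ is bounded on $m_r$. Jensen's inequality gives
\begin{equation}\label{Tk}
\|T_k\lambda\mid m_\pp\|\le2^{-k(d-\beta)/\pp}\,\|\lambda\mid m_\pp\|.
\end{equation}
So $T=\sum_{k\ge0}T_k$ is bounded on $m_\pp$. The Lebesgue mean of $G_i\lambda$ over $P\in\cQ_i$ equals $(T\lambda)_P$.

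\subsubsection*{Comparison with positive sums}

The next three lemmas are in the spirit of Netrusov's treatment of capacities in the classical spaces, cf.\ \cite{Ne,AH}. Call $Q$ \emph{leading} for $\lambda$ if $\ell(Q)^{-s/2}\lambda_Q\ge\ell(P)^{-s/2}\lambda_P$ for all $P\in\cQ_+$ containing $Q$. Let $\lambda^\flat$ agree with $\lambda$ on the leading cubes and vanish elsewhere.

\begin{lemma}\label{prune}
We have $\lambda_Q\le\sum_{P\supset Q}(\ell(Q)/\ell(P))^{s/2}\lambda_P^\flat$, and hence $G\lambda\ls G\lambda^\flat$. Moreover, $\|\lambda^\flat\mid e\|\sim\|\lambda^\flat\mid c_p\|$.
\end{lemma}

\begin{proof}
A cube $P\supset Q$ which maximises $\ell(P)^{-s/2}\lambda_P$ is leading. This gives the first assertion. If $Q$ is leading and $P\supset Q$, then
\[
\ell(P)^{-s}\lambda_P\le(\ell(Q)/\ell(P))^{s/2}\,\ell(Q)^{-s}\lambda_Q .
\]
So, for each $x$, the $\ell_q$ and $\ell_p$ quasi-norms of $\{\ell(Q)^{-s}\lambda^\flat_Q\}_{Q\ni x}$ are both comparable to its supremum. We may therefore take $q=p$. Then
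\[
\int_P\sum_Q\big(\ell(Q)^{-s}\lambda^\flat_Q\chi_Q\big)^p\dint x=\sum_{Q\subset P}(\lambda_Q^\flat)^pw(Q)+|P|\sum_{Q\supsetneq P}\ell(Q)^{\beta-d}(\lambda^\flat_Q)^p,
\]
and the last term is at most $Cw(P)\|\lambda^\flat\mid c_p\|^p$.
\end{proof}

\begin{lemma}\label{upper}
Let $\|f\mid\cA\|\le1$. There are sequences $0\le\lambda\le\Lambda$ with $\|\lambda\mid m_p\|+\|\Lambda\mid m_\pp\|\ls1$ and the following property. If $G\Lambda(x)<\infty$, then $x$ is a Lebesgue point of $f$, and
\[
|f(x)|\ls G\lambda(x),\qquad|f(x)-f_{Q_k(x)}|\ls1+G_k\lambda(x),\quad k\ge0.
\]
\end{lemma}

\begin{proof}
Decompose $f$ by Proposition \ref{atoms} and put $f_j=\sum_{Q\in\cQ_j}z_Qa_Q$. Let $\lambda=N(|z|^\flat)$, $\Lambda=NT\lambda$ and $\ve=\frac12\min(s,1)$. Lemma \ref{prune} yields the norm bounds and
\begin{equation}\label{fj}
|f_j|+2^{-j}|\nabla f_j|\ls\sum_{i\le j}2^{-\ve(j-i)}\lambda_i .
\end{equation}
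In particular $\sum_jf_j$ converges to $f$ in $L_1^{\rm loc}$.

Let $P=Q_k(x)$. On $3P$ we have $\lambda_i\le\Lambda_i(x)$ for $i<k$, and the mean of $G_k\lambda$ over $3P$ is at most $\Lambda_k(x)$. Using the gradient bound for $j<k$ and the size bound for $j\ge k$, we get
\[
\frac1{|P|}\int_{3P}\Big|f(y)-\sum_{j<k}f_j(x)\Big|\dint y\ls\sum_{i\le k}2^{-\ve(k-i)}\Lambda_i(x).
\]
The right-hand side is uniformly bounded. If $G\Lambda(x)<\infty$, it tends to $0$ as $k\to\infty$, so $x$ is a Lebesgue point and $f(x)=\sum_jf_j(x)$. Both estimates now follow from \eqref{fj}.
\end{proof}

The converse needs care, because for small $p$ or $q$ the atoms cannot be taken positive. Let $\mathcal B$ be the convex hull of the real functions $g\in C_c^\infty(\rd)$ with $\|g\mid\cA\|\le1$.

\begin{lemma}\label{lower}
Let $\lambda\ge0$ be finitely supported, with $\|\lambda\mid m_\pp\|\le1$. There is $f\in C\mathcal B$ such that $f\ge G\lambda$ everywhere. If $\lambda_j=0$ for $j<i$, then in addition $f_P\le C$ for all $P\in\cQ_i$. Here $C$ depends only on $d,u,p,q$.
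\end{lemma}

\begin{proof}
\emph{Step 1.} We find $\widetilde\lambda\ge0$, vanishing wherever $\lambda$ does, such that $G\widetilde\lambda\ge G\lambda$, $\|\widetilde\lambda\mid m_\pp\|\le C_1$, and $\widetilde\lambda$ is a convex combination of finitely supported sequences of $a$-quasi-norm at most $C_1$.

If $p\ge1$, take $\widetilde\lambda=\lambda$ for $\cN$ and $\widetilde\lambda=C\lambda^\flat$ for $\cE$.

If $p<1$, take $\widetilde\lambda=\lambda$ and use systematic sampling \cite{Ma}. Put $b_j=\|\lambda\|_{j,1}$ for $\cN$ and $b_j=1$ for $\cE$. List the cubes $Q\in\cQ_j$ with $\lambda_Q>0$ so that those inside any one dyadic cube are consecutive. In this order, place half-open intervals of lengths $\lambda_Q/b_j\le1$ end to end on the line. For $\omega\in[0,1)$ let $\lambda^\omega_Q=b_j$ if the interval of $Q$ meets $\omega+\mathbb Z$, and $\lambda^\omega_Q=0$ otherwise.

Only finitely many sequences $\lambda^\omega$ occur, and $\lambda=\int_0^1\lambda^\omega\dint\omega$. In any $P\in\cQ$ at most $1+\sum_{Q\in\cQ_j,Q\subset P}\lambda_Q/b_j$ cubes of level $j$ are selected. For $\cN$ this gives $\|\lambda^\omega\|_{j,p}\le2^{1/p}b_j$. For $\cE$ it gives
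\[
\sum_{Q\subset P}(\lambda^\omega_Q)^pw(Q)\le w(P)+\sum_{j:\,2^{-j}\le\ell(P)}2^{-j\beta}\ls w(P).
\]
In this case $\lambda^\omega$ takes only the values $0$ and $1$, so $(\lambda^\omega)^\flat=\lambda^\omega$. Lemma \ref{prune} then shows that $\|\lambda^\omega\mid e\|\ls1$.

\emph{Step 2.} Fix a smooth $\psi$ with $\chi_{Q_0}\le\psi\le\chi_{3Q_0}$, and let $\psi_Q$ be its copy adapted to $Q$. Let $k\ge1$. For $Q\in\cQ_j$ with $j\ge k$, let $\widehat Q\in\cQ_{j-k}$ contain $Q$. Rescaling a fixed system of test functions biorthogonal to the monomials, we obtain $\eta_Q\in C_c^\infty(\widehat Q)$ with the same moments up to order $L$ as $\psi_Q$, and
\[
|D^\gamma\eta_Q|\le C_2\,2^{-kd}\ell(\widehat Q)^{-|\gamma|},\qquad|\gamma|\le K.
\]
The constant $C_2$ does not depend on $k$. For $j<k$ put $\eta_Q=0$. For finitely supported $z\ge0$ let $\Psi z=\sum_Qz_Q(\psi_Q-\eta_Q)$. Then
\begin{equation}\label{Psi}
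Gz-C_2GT_kz\le\Psi z\le GNz+C_2GT_kz,\qquad\|\Psi z\mid\cA\|\le C_k\|z\mid a\|.
\end{equation}
The last bound follows from Proposition \ref{atoms}. Indeed, for $j\ge k$ the function $\psi_Q-\eta_Q$ is a bounded multiple of a $2^{k+2}$-atom for $Q$. For $j<k$ it is a multiple, depending on $k$, of an atom for the unit cube containing $Q$.

\emph{Step 3.} Fix $k$ with $C_1C_22^{-k(d-\beta)/\pp}\le\frac12$. Put $\lambda^{(0)}=\lambda$ and $\lambda^{(n+1)}=C_2T_k\widetilde\lambda^{(n)}$, applying Step 1 by homogeneity. By \eqref{Tk}, $\|\lambda^{(n)}\mid m_\pp\|\le2^{-n}$. Since $T_k$ lowers all levels by $k$, we have $\lambda^{(n)}=0$ for large $n$. The function $f=\sum_n\Psi\widetilde\lambda^{(n)}$ belongs to $C\mathcal B$, and
\[
f\ge\sum_n\big(G\lambda^{(n)}-G\lambda^{(n+1)}\big)=G\lambda .
\]
If $\lambda$ vanishes on the levels $j<i$, then $\widetilde\lambda^{(n)}$ vanishes on the levels $j<i-nk$. By \eqref{Psi} and the boundedness of $T$, the mean of $\Psi\widetilde\lambda^{(n)}$ over $P\in\cQ_i$ is at most $C(n+1)2^{-n}$. Summation over $n$ finishes the proof.
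\end{proof}

Lemmas \ref{upper} and \ref{lower}, the triangle inequality and monotone convergence give the following reduction.

\begin{corollary}\label{model}
Let $\mu$ be a probability measure, and let $X$ be $L_1(\mu)$ or $\exp L^\kappa(\mu)$. Then $\cA\hra X$ if, and only if, $\|G\lambda\mid X\|\ls\|\lambda\mid m_\pp\|$ for all $\lambda\ge0$.

An arbitrary measure $\mu$ satisfies \eqref{JN} if, and only if,
\[
\|G_i\lambda\mid\exp L^\kappa(\mu_P)\|\ls\|\lambda\mid m_\pp\|
\]
uniformly in $\lambda\ge0$, $i\ge0$ and $P\in\cQ_i$ with $\mu(P)>0$.
\end{corollary}

\section{Embeddings in Orlicz-Morrey spaces over a measure}

We describe a measure $\mu$ by its densities
\[
\theta(Q)=\frac{\mu(Q)}{w(Q)},\qquad\theta_j(x)=\theta(Q_j(x)).
\]
They satisfy $\theta_{j+1}\le2^\beta\theta_j$.

\begin{definition}
Let $\alpha>0$ and $\Phi_{p,\alpha}(t)=t^p\exp(t^\alpha)$. The space $\cM_{\frac up,\Phi_{p,\alpha}}(\mu)$ consists of the $\mu$-measurable functions $f$ for which
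\[
\sup_{Q\in\cQ}\,\inf\Big\{t>0:\int_Q\Phi_{p,\alpha}(|f|/t)\dint\mu\le w(Q)\Big\}<\infty .
\]
\end{definition}

For the Lebesgue measure this is the space of Nakai's type used in \cite{HMS}.

\begin{theorem}\label{thmOM}
Let $\cA$ and $\kappa$ be as in \eqref{spaces}, let $\alpha>0$, and let $\mu$ be a measure on $\rd$. Then {\upshape(i)} and {\upshape(ii)} are equivalent:
\begin{itemize}
\bitem{i} $\cA\hra\cM_{\frac up,\Phi_{p,\alpha}}(\mu)$,
\bitem{ii} there are $C,\ve>0$ such that $\theta(Q)\le C\exp(-\ve j^{\alpha/\kappa})$ for all $j\ge0$ and $Q\in\cQ_j$.
\end{itemize}
In particular, \eqref{OM} holds if, and only if, $\mu(Q)\ls\ell(Q)^{\beta+\ve}$ on $\cQ_+$ for some $\ve>0$. If $\alpha>\kappa$, then {\upshape(i)} holds only for $\mu=0$.
\end{theorem}

\begin{proof}
\emph{Step 1.} Assume (ii), and denote its right-hand side by $\vartheta_j$. By \eqref{EinN} we may take $\cA=\cN$. Let $r\in\{p,\pp\}$ and $\|\lambda\mid n_r\|\le1$. Then
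\begin{equation}\label{level}
\int_P\lambda_j^r\dint\mu\le\vartheta_j\,w(P),\qquad P\in\cQ,\ j\ge0.
\end{equation}
If $\ell(P)\ge2^{-j}$, this follows from $\|\lambda\|_{j,r}\le1$. For smaller $P$ it follows from $\lambda_j\le1$ and the monotonicity of $\vartheta_j$. Since $G\lambda\le2\sup_j(j+1)^2\lambda_j$, we obtain $\int_P(G\lambda)^r\dint\mu\ls w(P)$.

Let $t\ge1$ and $n=\lfloor(t/2)^{q'}\rfloor$. H\"older's inequality gives $\sum_{j<n}\lambda_j\le t/2$. So $G\lambda(x)>t$ implies $\lambda_j(x)>\frac14(j+1)^{-2}$ for some $j\ge n$. By \eqref{level},
\begin{equation}\label{tail}
\mu(P\cap\{G\lambda>t\})\ls w(P)\sum_{j\ge n}(j+1)^{2r}\vartheta_j\ls w(P)\exp(-ct^\alpha).
\end{equation}
For $r=\pp$ this shows that the function $G\Lambda$ of Lemma \ref{upper} is finite $\mu$-almost everywhere. For $r=p$ the two estimates give $\int_P\Phi_{p,\alpha}(\delta G\lambda)\dint\mu\ls\delta^pw(P)$ for all small $\delta$. Lemma \ref{upper} now yields (i).

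\emph{Step 2.} Assume (i), and let $P\in\cQ_j$, $j\ge0$, $\mu(P)>0$. Since $\exp(t^\alpha)\le e+\Phi_{p,\alpha}(t)$, every $g$ in the unit ball of $\cA$ satisfies $\int\exp((c|g|)^\alpha)\dint\mu_P\le e+1/\theta(P)$. Integrating the resulting bound for the distribution function, we get
\[
\int|g|\dint\mu_P\ls\log^{1/\alpha}\big(e+1/\theta(P)\big).
\]
This estimate extends to $g\in\mathcal B$.

Let $\lambda$ be $1$ on the $j+1$ cubes of $\cQ_+$ containing $P$, and $0$ elsewhere. Then $G\lambda=j+1$ on $P$, while $\|\lambda\mid n_\pp\|=(j+1)^{1/q}$ and $\|\lambda\mid c_\pp\|\ls1$. Lemma \ref{lower} gives $(j+1)^{\alpha/\kappa}\ls\log(e+1/\theta(P))$. This is (ii) for large $j$, and the remaining levels follow by additivity.

Finally, (ii) bounds the measure of a unit cube by $2^{jd}\vartheta_j$ for every $j$. If $\alpha>\kappa$, this tends to $0$.
\end{proof}

\begin{remark}
For the Lebesgue measure $\theta_j=2^{-j(d-\beta)}$, so we recover \cite[Thm.~4.5, Cor.~4.6]{HMS} for $p<u$. For Sobolev-Morrey spaces and $\alpha=1$, the implication (ii)$\Rightarrow$(i) is close to the results of \cite{AX,CS,Ch,CC}.
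\end{remark}

\section{Embeddings in exponential Orlicz spaces}

We turn to \eqref{EXP}. A measure with compact support is a finite combination of translates of probability measures on $Q_0$, so it is enough to treat the latter. From now on cubes of measure zero are disregarded, and the sequences we construct vanish on them. We write $\mathbb E_j$ for the conditional expectation with respect to $\mu$ and the partition $\cQ_j$, and we put
\[
M_{i,j}=\max_{i\le k\le j}\theta_k,\qquad M_{i,\infty}=\sup_{k\ge i}\theta_k,\qquad M=M_{0,\infty}.
\]

\begin{lemma}\label{tests}
Let $\mu$ be any measure, $0\le i\le j$, $P\in\cQ_i$ and $\mu(P)>0$.
\begin{itemize}
\bitem{i} There is $\lambda$ with $\|\lambda\mid c_\pp\|\le2$ and $G_i\lambda\ge2^{-\beta}\log(M_{i,\infty}/\theta_i)$ on $P$.
\bitem{ii} If $\lambda_j=(\theta_j/M_{i,j})^{1/\pp}\chi_P$, then $\|\lambda\|_{j,\pp}\le1$.
\bitem{iii} If $\|\lambda\|_{j,\pp}\le1$, then $\int\lambda_j^\pp\,\theta_i\theta_j^{-1}\dint\mu_P\le1$.
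\end{itemize}
\end{lemma}

\begin{proof}
For $R\in\cQ_k$, $k\le j$, we have
\[
\sum_{Q\in\cQ_j,\,Q\subset R,\,\mu(Q)>0}\lambda_Q^\pp\,w(Q)=\int_R\lambda_j^\pp\,\theta_j^{-1}\dint\mu,\qquad\frac{\mu(R)}{\theta(R)}=w(R).
\]
This gives (ii) and (iii). For (i) take $\lambda_j=(1-M_{i,j-1}/M_{i,j})\chi_P$ for all $j>i$, and $\lambda_j=0$ otherwise. Where $\lambda_j\ne0$ we have $\theta_j=M_{i,j}$, so $\lambda_j^\pp/\theta_j\le1/M_{i,j-1}-1/M_{i,j}$. Telescoping gives $\sum_{Q\subsetneq R}\lambda_Q^\pp w(Q)\le w(R)$ for $R\subset P$. The lower bound follows from $1-1/y\ge2^{-\beta}\log y$, $1\le y\le2^\beta$.
\end{proof}

\subsection{Triebel-Lizorkin-Morrey spaces}

\begin{definition}
Let $\mu$ be a probability measure on $Q_0$. A finite or infinite sequence of integers $h=(h_0,h_1,\dots)$ is a \emph{majorant} at $x$ if $2^{h_j}\ge\theta_j(x)$ for all its indices. Its \emph{descent} is $D(h)=\sum_{j\ge1}(h_{j-1}-h_j)_+$. For $p>1$ and $A>0$ we put
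\[
W_A(x)=\sup_h\Big\{\sum_j\Big(\frac{\theta_j(x)}{2^{h_j}}\Big)^{p'-1}-A\,D(h)\Big\},
\]
where $h$ runs through the finite majorants at $x$.
\end{definition}

The sum $\sum_j\theta_j^{p'-1}$ is the dyadic Wolff potential of \cite{HW}. In $W_A$ the densities are measured against a level which may rise freely, but which can be lowered only at a price.

\begin{theorem}\label{thmE}
Let $0<p<u<\infty$, $0<q\le\infty$, and let $\mu$ be a probability measure on $Q_0$. Then
\[
\cE^{d/u}_{u,p,q}(\rd)\hra\exp L^1(\mu)
\]
if, and only if,
\begin{itemize}
\bitem{i} $\int M^\ve\dint\mu<\infty$ for some $\ve>0$, in case of $p\le1$,
\bitem{ii} $\int\exp(\ve W_A)\dint\mu<\infty$ for some $\ve,A>0$, in case of $p>1$.
\end{itemize}
\end{theorem}

Sufficiency rests on the following lemma.

\begin{lemma}\label{stop}
Let $\mu$ be a probability measure on $Q_0$, $\|\lambda\mid c_\pp\|\le1$ and $t\ge1$. Outside a set of measure at most $Ce^{-t}$, every $x$ with $M(x)\le e^t$ has an infinite majorant $h$ such that
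\[
\sum_{j\ge0}\lambda_j(x)^\pp\,\frac{2^{h_j}}{\theta_j(x)}+D(h)\le Ct .
\]
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
\emph{Step 1.} Put
\[
Z_j(x)=e^{-t}+\frac1{\mu(Q_j(x))}\sum_{Q\subset Q_j(x)}\lambda_Q^\pp\,w(Q),\qquad\Delta_j=\frac{\lambda_j^\pp}{\theta_j}.
\]
Then $\mathbb E_jZ_{j+1}\le Z_j-\Delta_j$ and $Z_0\le2$. Moreover, $Z_j\le2/\theta_j$ wherever $M\le e^t$.

Let $\tau_0=0$, and let $\tau_{i+1}$ be the first $j>\tau_i$ for which
\[
Z_j/Z_{\tau_i}\notin(\tfrac12,2)\qquad\text{or}\qquad\sum_{\tau_i\le k<j}\Delta_k\ge Z_{\tau_i}.
\]
If there is no such $j$, then $\tau_{i+1}=\infty$. On $\{\tau_{i+1}<\infty\}$ put
\[
Y_i=Z_{\tau_{i+1}}/Z_{\tau_i},\qquad V_i=Z_{\tau_i}^{-1}\sum_{\tau_i\le k<\tau_{i+1}}\Delta_k .
\]
Optional stopping gives $\mathbb E_{\tau_i}\big[(Y_i+V_i)\chi_{\{\tau_{i+1}<\infty\}}\big]\le1$ on $\{\tau_i<\infty\}$.

\emph{Step 2.} Let $\rho=0.98$. If $y,v\ge0$, and either $y\notin(\frac12,2)$ or $v\ge1$, then
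\[
\sqrt y\,\max(1,y)^{1/20}\le\rho\,\frac{1+y+v}2 .
\]
Indeed, the quotient of the left-hand side by $(1+y+v)/2$ is at most $2^{1.5}/3$ for $y\le\frac12$, at most $2^{1.55}/3$ for $y\ge2$, and at most $2^{-0.45}$ in the remaining case. Iterated conditioning yields
\[
\int_{\{\tau_n<\infty\}}\sqrt{Z_{\tau_n}}\,\prod_{i<n}\max(1,Y_i)^{1/20}\dint\mu\le\sqrt2\,\rho^n .
\]
Since $Z_j\ge e^{-t}$, the last index $n(x)$ with $\tau_{n(x)}(x)<\infty$ exists almost everywhere, and
\[
\int\rho^{-n(x)/2}\prod_{i<n(x)}\max(1,Y_i)^{1/20}\dint\mu\le Ce^{t/2}.
\]
By Chebyshev's inequality, outside a set of measure at most $Ce^{-t}$ we have
\begin{equation}\label{count}
n(x)+\sum_{i<n(x)}(\log_2Y_i)_+\le Ct.
\end{equation}

\emph{Step 3.} Let $x$ satisfy \eqref{count} and $M(x)\le e^t$. Put $h_j=\lceil\log_2(4/Z_{\tau_i})\rceil$ for $\tau_i\le j<\tau_{i+1}$. For such $j$ we have $\theta_j\le2/Z_j\le4/Z_{\tau_i}$, so $h$ is a majorant.

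Since $\Delta_j\le Z_j\le2Z_{\tau_i}$, the sum of $\Delta_j$ over this block is at most $3Z_{\tau_i}$. Thus each block contributes at most $24$ to $\sum_j2^{h_j}\Delta_j$. The passage to the next block contributes at most $1+(\log_2Y_i)_+$ to $D(h)$. The assertion follows from \eqref{count}.
\end{proof}

We shall also use the elementary inequality behind Khas'minskii's lemma \cite{Kh}. If $x_j\ge0$, $X_i=\sum_{j\ge i}x_j<\infty$ and $b\in\mathbb N$, then telescoping $X_j^b-X_{j+1}^b$ gives
\begin{equation}\label{khas}
X_i^b\le b\sum_{j\ge i}x_jX_j^{b-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmE}]
We use Corollary \ref{model} throughout.

\emph{Step 1.} We prove sufficiency. Let $\|\lambda\mid c_\pp\|\le1$ and $t\ge1$. If $p\le1$, then Lemma \ref{stop} and $2^{h_j}\ge\theta_j$ give
\begin{equation}\label{small}
\mu\{G\lambda>Ct\}\le Ce^{-t}+\mu\{\log M>t\},
\end{equation}
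so (i) is sufficient.

Let $p>1$. We apply $z\le z^p/y+y^{p'-1}$ with $z=\lambda_j$ and $y=2^{-h_j}\theta_j$. At the points provided by Lemma \ref{stop} this gives $G\lambda\le C(1+A)t+W_A$. Hence
\[
\mu\{G\lambda>C(1+A)t+t\}\le Ce^{-t}+\mu\{\log M>t\}+\mu\{W_A>t\}.
\]
The majorants $h_j=\lceil\log_2M_{0,j}\rceil$, $j\le n$, have no descent. There are at least $\beta^{-1}\log_2M_{0,n}$ indices $j\le n$ with $\theta_j=M_{0,j}$, and each contributes at least $2^{1-p'}$ to the sum defining $W_A$. So $\log M\ls W_A$, and (ii) is sufficient.

The necessity of (i) follows from Lemma \ref{tests}(i). It remains to prove the necessity of (ii). Thus let $p>1$, and assume that
\begin{equation}\label{hyp}
\int\exp(c_0G\lambda)\dint\mu\le2\qquad\text{whenever}\quad\|\lambda\mid c_p\|\le1 .
\end{equation}
A nearly optimal majorant at $x$ depends on all the densities at $x$, whereas $\lambda_Q$ may depend only on $Q$. We therefore guess the majorant at random.

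\emph{Step 2.} Put $r=p'-1$, fix an integer $B>r$, and let $0<\delta\le\frac14$. We attach random labels $H(Q)\in\mathbb Z\cup\{\infty\}$ to the cubes $Q\subset Q_0$, starting with $H(Q_0)=0$. Once $H(Q)$ is known, we put
\[
U_Q=2^{-H(Q)},\qquad g_Q=(U_Q\theta(Q))^r .
\]
Given all draws at coarser levels, the cubes of one level independently draw
\[
\xi_Q=\begin{cases}-\infty&\text{with probability }\delta g_Q,\\
k&\text{with probability }\delta g_Q2^{-k(B+2)},\quad k\in\mathbb N,\\
0&\text{otherwise.}\end{cases}
\]
Each child $R$ of $Q$ receives the label
\[
H(R)=\max\big(H(Q)-\xi_Q,\lceil\log_2\theta(R)\rceil\big).
\]
Thus $g_Q\le1$ for all $Q$. The symbols $\mathbf P$ and $\mathbf E$ refer to this auxiliary randomness. A subscript $i$ denotes conditioning on the draws at the levels $j<i$.

Along the cubes containing a fixed point we have $U_{j+1}\le2^{\xi_j}U_j$. For $1\le b\le B$ it follows that
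\[
\mathbf E_jU_{j+1}^b\le\Big(1-\delta g_j+\delta g_j\sum_{k\ge1}4^{-k}\Big)U_j^b\le\Big(1-\frac{\delta g_j}2\Big)U_j^b .
\]
Hence $\mathbf E_i\sum_{j\ge i}g_jU_j^b\le2U_i^b/\delta$. Put $X_i=\sum_{j\ge i}g_jU_j$. Induction on $b$, using \eqref{khas}, gives $\mathbf E_iX_i^b\le b!\,(2U_i/\delta)^b$ for $b=1,\dots,B$.

Let $\sigma(R)=\sum_{Q\subset R}g_Q^pw(Q)$. Since $rp=r+1$, we have $g_Q^pw(Q)=g_QU_Q\mu(Q)$. So $\sigma(R)=\int_RX_i\dint\mu$ for $R\in\cQ_i$. By Jensen's inequality and $B>r$,
\[
\mathbf E_i\,\sigma(R)^B\le B!\,\big(2U_R\mu(R)/\delta\big)^B\le B!\,\big(2w(R)/\delta\big)^Bg_R .
\]
With $K_1=2B\delta^{-1-1/B}$ we conclude that
\begin{equation}\label{side}
\mathbf P_i\big(\sigma(R)>K_1w(R)\big)\le\delta g_R .
\end{equation}

Put $K_2=(1+2^dK_1)/(1-2^{-\beta})$. Let $\lambda_Q=g_Q$ if $\sigma(P)\le K_2w(P)$ for all dyadic $P$ with $Q\subset P\subset Q_0$, and $\lambda_Q=0$ otherwise. Then $\|\lambda\mid c_p\|\le K_2^{1/p}$ for every outcome.

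\emph{Step 3.} Fix $x$ with all $\theta_j(x)>0$, and a majorant $h=(h_0,\dots,h_n)$ at $x$. Put $S=\sum_j(2^{-h_j}\theta_j(x))^r$ and $D=D(h)$. Call $j$ a \emph{contact} index if $h_j=\lceil\log_2\theta_j(x)\rceil$.

Suppose that $j$ is not a contact index, and that $j=0$ or $h_j$ exceeds one of its neighbours. Lowering $h_j$ by one then increases $S$ and does not increase $D$. In the supremum defining $W_A(x)$ we may therefore assume that $h_0=0$, and that the larger of any two unequal neighbours sits at a contact index. For such $h$ we claim that
\begin{equation}\label{guess}
\mathbf P\big(G\lambda(x)\ge S\big)\ge\exp(-C\delta S-C_\delta D),
\end{equation}
where $C$ does not depend on $\delta$, and neither constant depends on $x$ or $h$.

Let $F$ be the event that $\xi_{Q_j(x)}=(h_j-h_{j+1})_+$ for $j<n$ and $\xi_{Q_n(x)}=0$. Every ascent of $h$ ends at a contact index, so on $F$ we have $H(Q_j(x))=h_j$ for $j\le n$. In particular $\sum_{j\le n}g_j(x)=S$. Every descent starts at a contact index, where $g_j(x)>2^{-r}$. The draw $0$ has probability at least $1-2\delta g_j\ge e^{-4\delta g_j}$. A prescribed draw $k\ge1$ has probability at least $\delta2^{-r-k(B+2)}\ge e^{-C_\delta k}$. Thus
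\[
\mathbf P(F)\ge\exp(-4\delta S-C_\delta D).
\]

Consider the children $R$ of the cubes $Q_j(x)$, $j\le n$, other than $Q_1(x),\dots,Q_n(x)$. On $F$ their labels are determined, and $g_R\le2^{r(\beta+1)}g_j(x)$ if $R$ is a child of $Q_j(x)$. Indeed, if the parent has drawn $0$, then $U_R\le U_j(x)$ and $\theta(R)\le2^\beta\theta_j(x)$. Otherwise $g_j(x)>2^{-r}$.

These cubes $R$ are disjoint, so the variables $\sigma(R)$ are independent given $F$. By \eqref{side}, the conditional probability that $\sigma(R)\le K_1w(R)$ for all of them is at least
\[
\prod_R(1-\delta g_R)\ge\exp(-C\delta S).
\]
If this happens, then for every $i\le n$,
\[
\sigma(Q_i(x))\le\sum_{j=i}^n(1+2^dK_1)\,w(Q_j(x))\le K_2\,w(Q_i(x)).
\]
Hence $\lambda_j(x)=g_j(x)$ for $j\le n$, and \eqref{guess} is proved.

\emph{Step 4.} We have $c_0K_2^{-1/p}\ge c\,\delta^{(1+1/B)/p}$. Here $(1+1/B)/p<1$, because $B>1/(p-1)$. So we can fix $\delta$ with $c_0K_2^{-1/p}\ge(C+1)\delta$. Put $A=C_\delta/\delta$. By \eqref{guess},
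\[
\mathbf E\exp\big(c_0K_2^{-1/p}G\lambda(x)\big)\ge\exp\big(\delta(S-AD)\big).
\]
The left-hand side does not depend on $h$, so it is at least $\exp(\delta W_A(x))$. Tonelli's theorem and \eqref{hyp} give $\int\exp(\delta W_A)\dint\mu\le2$.
\end{proof}

\begin{remark}
The class of admissible measures does not depend on $q$. For $p\le1$ it contains every measure on $Q_0$ with $\mu(Q)\ls\ell(Q)^\beta$, so the critical dimension is reached. This special case is related to the capacitary John-Nirenberg inequality of \cite{CS}. For Riesz potentials of Morrey measures the corresponding endpoint fails, as is observed there. It also fails on $\cE$ for $p>1$, since $W_A=\infty$ whenever $\theta_j\sim1$.
\end{remark}

\subsection{Besov-Morrey spaces}

For a finite measure $\nu$ and $j\ge0$ let
\[
[\nu]_j=\sup\Big\{\int\lambda_j\dint\nu:\|\lambda\|_{j,\pp}\le1\Big\}.
\]
For $p\le1$ this quantity is geometric. By the sampling argument in Lemma \ref{lower}, it is within a factor $2$ of the largest $\nu$-measure of a union of cubes of $\cQ_j$, at most $2(2^j\ell(P))^\beta$ of which lie in any $P\in\cQ$. This is the non-concentration condition of Katz and Tao \cite{KT}.

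The levels of $\lambda$ can be chosen independently of each other. Hence the duality of $\ell_q$ and $\ell_{q'}$ gives
\begin{equation}\label{dual}
\sup\Big\{\int G_i\lambda\dint\nu:\|\lambda\mid n_\pp\|\le1\Big\}=\Big(\sum_{j\ge i}[\nu]_j^{q'}\Big)^{1/q'}.
\end{equation}

\begin{proposition}\label{propN}
Let $1<q\le\infty$, and let $\mu$ be a probability measure. Then $\cN\hra\exp L^{q'}(\mu)$ if, and only if,
\[
\sum_{j\ge0}[\mu_F]_j^{q'}\ls\log\frac e{\mu(F)}\qquad\text{for all Borel sets $F$ with $\mu(F)>0$.}
\]
\end{proposition}

\begin{proof}
The norm of $g$ in $\exp L^{q'}(\mu)$ is comparable to $\sup_F\log^{-1/q'}(e/\mu(F))\int|g|\dint\mu_F$. One direction is Jensen's inequality, and for the other one takes $F=\{|g|>t\}$. Now apply Corollary \ref{model} and \eqref{dual}.
\end{proof}

\section{Further embeddings of John-Nirenberg type}

In this section $P$ runs through the cubes of $\cQ_+$ with $\mu(P)>0$, and $i$ denotes the level of $P$. We define the \emph{uniform entropy dimension} of a measure $\mu\ne0$ by
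\[
\dim_{\rm ue}\mu=\sup_{n\in\mathbb N}\ \inf_P\ \frac1n\sum_{Q\in\cQ_{i+n},\,Q\subset P}\mu_P(Q)\log_2\frac1{\mu_P(Q)} .
\]

\begin{theorem}\label{thmJN}
Let $\cA$ and $\kappa$ be as in \eqref{spaces}, and let $\mu\ne0$ be a measure on $\rd$.
\begin{itemize}
\bitem{i} For $\cA=\cN$, inequality \eqref{JN} holds if, and only if, $\sup_P\sum_{j\ge i}[\mu_P]_j^{q'}<\infty$.
\bitem{ii} For $\cA=\cE$ with $p\le1$, it holds if, and only if, $\sup_P\int\log(M_{i,\infty}/\theta_i)\dint\mu_P<\infty$.
\bitem{iii} For $\cA=\cE$ with $p>1$, and for $\cA=\cN$ with $q=\infty$, it holds if, and only if,
\[
\dim_{\rm ue}\mu>\beta .
\]
\end{itemize}
The last condition is sufficient for all the spaces \eqref{spaces}.
\end{theorem}

\begin{proof}
We again use Corollary \ref{model}.

\emph{Step 1.} Let $I$ be an interval of levels, and suppose that $\mathbb E_k\sum_{j\in I,\,j\ge k}\lambda_j\le A$ for all $k\in I$. By \eqref{khas} and induction, the conditional moments of order $b$ of these sums are at most $b!A^b$. Therefore
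\begin{equation}\label{block}
\mathbb E_{\min I}\exp\Big(\frac1{2A}\sum_{j\in I}\lambda_j\Big)\le2 .
\end{equation}

In (ii), necessity follows from Lemma \ref{tests}(i). Conversely, let $\|\lambda\mid c_1\|\le1$. We rescale $P$ to $Q_0$ and integrate \eqref{small} in $t$. This gives $\int G_i\lambda\dint\mu_P\ls1$ for all $P$, and \eqref{block} completes the proof of (ii).

\emph{Step 2.} In (i), necessity follows from \eqref{dual}. Conversely, denote the supremum by $A^{q'}$. Then $A\ge1$, since $[\mu_P]_i=1$. Let $\|\lambda\mid n_\pp\|\le1$ and $b_j=\|\lambda\|_{j,\pp}$. If $q=\infty$, then \eqref{dual} and \eqref{block} already give the assertion.

Let $q<\infty$ and $m\in\mathbb N$. Remove the levels $j\ge i$ at which $\sum_{k=i}^jb_k^q$ first exceeds $1/m,\dots,(m-1)/m$. By H\"older's inequality they contribute at most $m^{1/q'}$ to $G_i\lambda$. The other levels form at most $m$ intervals $I$, each with $\sum_{j\in I}b_j^q\le1/m$. By \eqref{dual}, estimate \eqref{block} holds on each of them with $Am^{-1/q}$ in place of $A$. Successive conditioning gives
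\[
\int\exp\Big(\frac{m^{1/q}}{2A}G_i\lambda\Big)\dint\mu_P\le2^me^{m/2}.
\]
Thus $\mu_P\{G_i\lambda>6Am^{1/q'}\}\le e^{-m}$ for all $m$, which proves (i).

\emph{Step 3.} On $P$ put $\vartheta_n=\theta_{i+n}/\theta_i$. The integral $\int\log_2\vartheta_n\dint\mu_P$ equals $n\beta$ minus the entropy sum in the definition of $\dim_{\rm ue}\mu$. So $\dim_{\rm ue}\mu>\beta$ means that there are $n$ and $\eta>0$ with
\begin{equation}\label{drift}
\int\log\vartheta_n\dint\mu_P\le-\eta\qquad\text{for all }P.
\end{equation}

Assume \eqref{drift}. We have $\vartheta_n\le2^{n\beta}$ and $\int\vartheta_n^{-1}\dint\mu_P\le2^{nd}$. Since $e^{\delta y}\le1+\delta y+\delta^2e^{|y|}$ for $0<\delta\le1$, there is $\delta>0$ with $\sup_P\int\vartheta_n^\delta\dint\mu_P<1$. By iteration, $\int\vartheta_m^\delta\dint\mu_P\le C\rho^m$ for some $\rho<1$ and all $m$.

If $\|\lambda\|_{i+m,\pp}\le1$ and $y>0$, then Lemma \ref{tests}(iii) gives
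\[
\int\lambda_{i+m}^\pp\dint\mu_P\le y+\mu_P\{\vartheta_m>y\}\le y+C\rho^my^{-\delta}.
\]
Taking $y=\rho^{m/2}$, we see that $[\mu_P]_{i+m}$ decays geometrically in $m$, uniformly in $P$. By (i) and \eqref{EinN}, inequality \eqref{JN} holds for all the spaces \eqref{spaces}.

\emph{Step 4.} Assume \eqref{JN} for one of the spaces in (iii). For these, $\|\lambda\mid m_\pp\|\le\|\lambda\mid c_\pp\|$. So Lemma \ref{tests}(i) gives
\begin{equation}\label{logM}
\int\log(M_{i,\infty}/\theta_i)\dint\mu_P\le C_0\qquad\text{for all }P.
\end{equation}
Next use the sequence of Lemma \ref{tests}(ii) on the levels $i<j\le i+n$. Its norm in $m_\pp$ is at most $n^{1/p}$ for $\cE$ and at most $1$ for $\cN$. In both cases it is $o(n)$. Hence, given $\ve>0$, there is $n$ such that every $P$ has a level $j\in(i,i+n]$ with
\[
\int(\theta_j/M_{i,j})^{1/\pp}\dint\mu_P\le\ve .
\]
Jensen's inequality and \eqref{logM} yield $\int\log(\theta_j/\theta_i)\dint\mu_P\le C_0+\pp\log\ve$. Applying \eqref{logM} also to the cubes of level $j$, we get $\int\log\vartheta_n\dint\mu_P\le2C_0+\pp\log\ve$. For small $\ve$ this is \eqref{drift}.
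\end{proof}

\begin{remark}
The Lebesgue measure has $\dim_{\rm ue}\mu=d$, so it satisfies \eqref{JN}. The proof of Lemma \ref{upper} also shows that $|f_P|\ls(i+1)^{1/\kappa}\|f\mid\cA\|$. Together these bounds give the generalised Morrey estimate of \cite[Thm.~4.10]{HMS} on cubes with $|P|\le1$.
\end{remark}

A probability measure $\mu$ on $Q_0$ is a \emph{Bernoulli measure} if every dyadic subcube divides its mass among its children in the same proportions $\pi_1,\dots,\pi_{2^d}$. Its dimension is
\[
\dim\mu=\sum_k\pi_k\log_2(1/\pi_k)=\dim_{\rm ue}\mu .
\]
We call $\mu$ \emph{uniform} if all non-zero $\pi_k$ are equal.

\begin{corollary}\label{corB}
Let $\cA$ and $\kappa$ be as in \eqref{spaces}, and let $\mu$ be a Bernoulli measure. Then \eqref{EXP}, \eqref{JN} and $\cA\hra L_1(\mu)$ are equivalent. They hold exactly in the following cases:
\begin{itemize}
\bitem{i} $\dim\mu>\beta$,
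\bitem{ii} $\dim\mu=\beta$, $\mu$ is uniform, $\cA=\cE$ and $p\le1$,
\bitem{iii} $\dim\mu=\beta$, $\mu$ is not uniform, $\cA=\cN$ and $q<2$.
\end{itemize}
\end{corollary}

\begin{proof}
\emph{Step 1.} Since $|f_{Q_0}|\ls\|f\mid\cA\|$, inequality \eqref{JN} implies \eqref{EXP}, which implies the embedding in $L_1(\mu)$. So it suffices to show that this embedding forces one of (i)--(iii), and that each of them gives \eqref{JN}.

Case (i) is covered by Theorem \ref{thmJN}, so let $\dim\mu\le\beta$. Under $\mu$, the sequence $S_j=\log_2\theta_j$ is a random walk with bounded steps of mean $\beta-\dim\mu\ge0$. It vanishes identically if, and only if, $\mu$ is uniform and $\dim\mu=\beta$.

\emph{Step 2.} Suppose that $\cE\hra L_1(\mu)$. By Corollary \ref{model} and Lemma \ref{tests}(i), $\sup_jS_j<\infty$ almost everywhere. This forces $S_j\equiv0$. Lemma \ref{tests}(ii), used on $n$ levels, then gives $n\ls n^{1/\pp}$ for all $n$, so $p\le1$. Conversely, in case (ii) Theorem \ref{thmJN}(ii) applies.

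\emph{Step 3.} Let $\cA=\cN$. By self-similarity, $[\mu_P]_{i+j}=[\mu]_j$. In view of \eqref{dual} and Theorem \ref{thmJN}(i), all three assertions are equivalent to $\sum_j[\mu]_j^{q'}<\infty$. Reversing the order of the steps, we find for $y\ge0$ that
\[
\mu\{\theta_j\ge2^{-y}M_{0,j}\}=\mu\{\min_{k\le j}S_k\ge-y\}=:R_j(y).
\]
Lemma \ref{tests}(ii) gives $[\mu]_j\ge R_j(0)$. If $\dim\mu<\beta$ or $S_j\equiv0$, then $\inf_jR_j(0)>0$, and the series diverges.

In the remaining case the walk is centred and non-degenerate. The gambler's ruin estimates for such walks, cf.\ \cite[Sect.~5.1]{LL}, state that
\[
R_j(0)\gtrsim j^{-1/2},\qquad R_j(y)\ls(1+y)j^{-1/2},\qquad j\ge1 .
\]
Let $\|\lambda\|_{j,\pp}\le1$. Summing Lemma \ref{tests}(iii) over the cubes of all levels $i\le j$, with weights $\mu(P)$, we get $\int\lambda_j^\pp M_{0,j}\theta_j^{-1}\dint\mu\le j+1$. So the integral of $\lambda_j$ over $\{M_{0,j}>(j+1)^{1+\pp}\theta_j\}$ is at most $1/(j+1)$. On the complement we use $\lambda_j\le1$. Altogether,
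\[
j^{-1/2}\ls[\mu]_j\le\frac1{j+1}+R_j\big((1+\pp)\log_2(j+1)\big)\ls j^{-1/2}\log(j+1).
\]
The series converges if, and only if, $q'>2$, that is, $q<2$.
\end{proof}

\begin{remark}
For every $\beta\in(0,d)$ there are Bernoulli measures with $\dim\mu>\beta$ and $\max_k\pi_k>2^{-\beta}$. They satisfy \eqref{EXP} and \eqref{JN} on all the spaces \eqref{spaces}, although even the bound $\mu(Q)\ls\ell(Q)^\beta$ fails. In case (iii) one has $M=\infty$ almost everywhere, and the full exponent $q'$ of \cite{HMS} is still attained.
\end{remark}

\end{document}
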